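\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{obs}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\El}{\mathcal{E}_{\log}}
\newcommand{\mun}{\mu_{\rm norm}}

\begin{document}

\title{A short proof of the sharp Bombieri inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etayo proved that the product of the Bombieri-Weyl norms of the linear factors of a polynomial of degree $N$ is at most $\sqrt{e^N/(N+1)}$ times the norm of the polynomial, and that this bound is sharp up to a constant. Her proof of sharpness rests on the existence of polynomials with optimal condition number and on the asymptotics of the minimal logarithmic energy. We prove both assertions in a few lines, using one elementary integral twice. The argument shows that, in every degree, the bound is attained up to the factor $e^{-\gamma/2}=0.749\ldots$ We also deduce Etayo's theorem on the energy of the roots of well conditioned polynomials, with an explicit constant.
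\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

\subsection{Inequalities of polynomials}

The Bombieri-Weyl norm of a complex polynomial $P(x)=\sum_{k=0}^N c_kx^k$ of degree $N\geq1$ is given by
\begin{equation*}
\|P\|^2=\sum_{k=0}^N\binom Nk^{-1}|c_k|^2 .
\end{equation*}
In particular $\|x-z\|^2=1+|z|^2$. The following problem asks how much this norm can drop when linear factors are multiplied.

\begin{prob}[{\cite[Problem 1.4]{E}}]\label{mainprob}
For $P(x)=c\prod_{i=1}^N(x-z_i)$ with $c\neq0$, consider the quotient
\begin{equation*}
Q(P)=\frac{|c|\prod_{i=1}^N\|x-z_i\|}{\|P\|},
\end{equation*}
which depends only on the roots. How large can $Q(P)$ be in terms of $N$?
\end{prob}

Bombieri's inequality \cite{BBEM} gives $Q(P)\leq\sqrt{N!}$. The true order was found by Etayo \cite[Theorem 1.6]{E}: if we write
\begin{equation*}
\sup_{\deg P=N}Q(P)=K_N\sqrt{\frac{e^N}{N+1}},
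\end{equation*}
then $K_N\leq1$, and $K_N$ is bounded below by a positive constant.

\subsection{Previous proofs}

In \cite{E} the bound $K_N\leq 1$ is obtained by comparing two formulas that involve the condition number and the logarithmic energy, and then applying Jensen's inequality. The difficult half is the lower bound. It uses the polynomials with optimal condition number built by Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a \cite{BEMO} to solve a problem of Shub and Smale \cite{SS}, together with the expansion of the minimal energy due to B\'etermin and Sandier \cite{BS}.

Later work also proceeds by producing well distributed points. Beltr\'an and Lizarte \cite{BL} carry out such a construction with explicit constants for $N=4M^2$, and obtain $\limsup K_N\geq0.08$. Etayo, Hedenmalm and Ortega-Cerd\`a \cite{EHO} recast the inequality in terms of the Green function, and their proof of sharpness on the sphere again relies on well conditioned polynomials. Hedenmalm and Xie \cite{HX} treat the stronger problem of bounding Green potentials uniformly from above on compact Riemann surfaces, by quantitative transversality and by a spectral method.

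\subsection{Notation}

We denote by $\sigma_n$ the uniform probability measure on the unit sphere of $\C^{n+1}$. For $u,v\in\C^{n+1}$ we write $u\cdot v=\sum_{k=0}^n u_kv_k$, and $|v|$ is the Euclidean norm. We put $H_n=1+\frac12+\cdots+\frac1n$, and recall that $H_n-\log(n+1)$ increases strictly to Euler's constant $\gamma=0.577\ldots$

\subsection{Main results}

The point of this paper is that sharpness requires no construction, because a typical polynomial is already extremal up to a constant. We prove Etayo's theorem in the following form.

\begin{thm}\label{thmain}
For every $N\geq1$ and all $z_1,\ldots,z_N\in\C$,
\begin{equation}\label{upper}
\prod_{i=1}^N\|x-z_i\|\leq\sqrt{\frac{e^N}{N+1}}\,\left\|\prod_{i=1}^N(x-z_i)\right\|.
\end{equation}
Moreover, for every $N\geq1$ there exist $z_1,\ldots,z_N\in\C$ such that
\begin{equation}\label{lower}
\prod_{i=1}^N\|x-z_i\|>e^{-\gamma/2}\sqrt{\frac{e^N}{N+1}}\,\left\|\prod_{i=1}^N(x-z_i)\right\|.
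\end{equation}
In particular, $0.749<K_N\leq1$ for all $N$.
\end{thm}

Neither the condition number nor the energy appears in the proof. They are the subject of the other main result of \cite{E}, its Theorem 1.5, which we deduce from \eqref{upper} and Hadamard's inequality. The definitions are recalled in Section \ref{sec3}.

\begin{thm}\label{thenergy}
Let $P$ be a polynomial of degree $N$ with $\mun(P)\leq C\sqrt N$, and let $\omega_N\subset\Sp$ be the image of its roots under the inverse stereographic projection. Then
\begin{equation*}
\El(\omega_N)\leq\min_{\omega_N'}\El(\omega_N')+(1+\log C)N,
\end{equation*}
where $\omega_N'$ runs over the $N$-point subsets of $\Sp$.
\end{thm}

The ingredients of our proof of Theorem \ref{thmain} are known. The use of Jensen's inequality for \eqref{upper} is Etayo's, and we only remove the detour that leads to it. Identity \eqref{key} below is Jensen's formula on the sphere; see for instance the proof of \cite[Lemma 2.1]{MY}. The average \eqref{mean} is implicit in the computation by Armentano, Beltr\'an and Shub \cite{ABS} of the expected energy of the roots of random polynomials. Hedenmalm \cite{H} averages over Gaussian analytic functions to obtain bounds in the related problem of zero packing. Our contribution is the observation, which we have not found in the literature, that \eqref{mean} alone gives the sharpness of \eqref{upper}. None of the works cited above is needed in the proofs.

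\subsection{Organization}

Theorem \ref{thmain} is proved in Section \ref{sec2} and Theorem \ref{thenergy} in Section \ref{sec3}. Section \ref{sec4} mentions two questions that the method does not answer. Section \ref{sec5} contains three auxiliary lemmas, of which Theorem \ref{thmain} uses the first two.

\section{Proof of Theorem \ref{thmain}}\label{sec2}

Our tool is the logarithmic mean of a linear form, computed in Lemma \ref{lemlog}:
\begin{equation}\label{tool}
\int\log|u\cdot v|^2\,d\sigma_n(u)=\log|v|^2-H_n,\qquad v\in\C^{n+1}\setminus\{0\}.
\end{equation}
We use it with $n=1$ in the variables, and with $n=N$ in the coefficients.

\subsection{The inequality}

Let $P(x)=c\prod_{i=1}^N(x-z_i)$, with $c$ chosen so that $\|P\|=1$, and let $g(x,y)=c\prod_{i=1}^N(x-z_iy)$ be its homogenization. By \eqref{tool} with $n=1$,
\begin{equation*}
\log\|x-z_i\|^2=1+\int\log|x-z_iy|^2\,d\sigma_1(x,y).
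\end{equation*}
Summing over $i$ and adding $\log|c|^2$, we get
\begin{equation}\label{key}
\log Q(P)^2=N+\int\log|g|^2\,d\sigma_1 .
\end{equation}
By Lemma \ref{lemnorm} we have $\int|g|^2d\sigma_1=1/(N+1)$. Jensen's inequality then gives $\log Q(P)^2\leq N-\log(N+1)$, which is \eqref{upper}.

\subsection{Sharpness}

For a unit vector $a=(a_0,\ldots,a_N)\in\C^{N+1}$ let
\begin{equation*}
P_a(x)=\sum_{k=0}^Na_k\binom Nk^{1/2}x^k .
\end{equation*}
Outside the null set $\{a_N=0\}$, this polynomial has degree $N$ and norm $1$. Its homogenization is $a\cdot v(x,y)$, where $v_k(x,y)=\binom Nk^{1/2}x^ky^{N-k}$. If $(x,y)$ is a unit vector, so is $v(x,y)$, by the binomial theorem. Hence $\log|a\cdot v(x,y)|^2\leq0$, and we may integrate \eqref{key} in $a$ and exchange the order of integration. By \eqref{tool} with $n=N$,
\begin{equation}\label{mean}
\begin{split}
\int\log Q(P_a)^2\,d\sigma_N(a)
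&=N+\iint\log|a\cdot v(x,y)|^2\,d\sigma_N(a)\,d\sigma_1(x,y)\\
&=N-H_N .
\end{split}
\end{equation}
Therefore some $a$ with $a_N\neq0$ satisfies
\begin{equation*}
Q(P_a)^2\geq e^{N-H_N}>e^{-\gamma}\frac{e^N}{N+1},
\end{equation*}
and the roots of $P_a$ satisfy \eqref{lower}. \qed

\begin{obs}\label{typical}
The function $N-\log(N+1)-\log Q(P_a)^2$ is nonnegative and has mean less than $\gamma$. By Markov's inequality, it exceeds $\log4$ with probability less than $\gamma/\log4<0.42$. So, in every degree, more than half of the polynomials $P_a$ attain \eqref{upper} up to a factor $2$.
\end{obs}

\section{The logarithmic energy and the condition number}\label{sec3}

Let $P(x)=\prod_{i=1}^N(x-z_i)$ and $\rho_i=\sqrt{1+|z_i|^2}$. The normalized condition number of Shub and Smale is
\begin{equation*}
\mun(P)=\max_i\mun(P,z_i),\qquad
\mun(P,z_i)=\frac{\sqrt N\,\|P\|\,\rho_i^{N-2}}{|P'(z_i)|}.
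\end{equation*}
It is infinite if $P$ has a multiple root, and it does not change when $P$ is multiplied by a nonzero constant. The inverse stereographic projection sends the roots to points $p_i$ of the unit sphere $\Sp\subset\mathbb R^3$, with
\begin{equation}\label{chord}
\frac{|p_i-p_j|}{2}=\frac{|z_i-z_j|}{\rho_i\rho_j}.
\end{equation}
For any $N$-point set $\omega_N=\{p_1,\ldots,p_N\}\subset\Sp$ we put $\Delta(\omega_N)=\prod_{i\neq j}\frac12|p_i-p_j|$. The logarithmic energy of $\omega_N$ is
\begin{equation*}
\El(\omega_N)=-\sum_{i\neq j}\log|p_i-p_j|=-\log\Delta(\omega_N)-N(N-1)\log2 .
\end{equation*}

\subsection{Proof of Theorem \ref{thenergy}}

We may take $P$ monic. For each $i$, formula \eqref{chord} gives
\begin{equation*}
\prod_{j:\,j\neq i}\frac{|p_i-p_j|}{2}
=\frac{|P'(z_i)|}{\rho_i^{N-2}\prod_{j=1}^N\rho_j}
=\frac{\sqrt N}{\mun(P,z_i)\,Q(P)}\geq\frac1{C\,Q(P)} .
\end{equation*}
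Multiplying over $i$, we obtain
\begin{equation}\label{deltalow}
\Delta(\omega_N)\geq\bigl(C\,Q(P)\bigr)^{-N}.
\end{equation}
For any $N$-point set $\omega_N'$, Lemma \ref{lemhad} and \eqref{upper} now give
\begin{equation*}
\El(\omega_N)-\El(\omega_N')=\log\frac{\Delta(\omega_N')}{\Delta(\omega_N)}
\leq N\log\left(e\sqrt{\frac N{e^N}}\;C\,Q(P)\right)\leq N\log(eC),
\end{equation*}
as claimed. \qed

\begin{obs}\label{wellcond}
Applying Lemma \ref{lemhad} to $\omega_N$ itself in \eqref{deltalow}, we find that $\mun(P)\leq C\sqrt N$ implies
\begin{equation*}
Q(P)\geq\frac1{eC}\sqrt{\frac{e^N}N}.
\end{equation*}
This is a nonasymptotic version of \cite[Theorem 4.5]{E}, which says that well conditioned polynomials are extremal up to a constant.
\end{obs}

\section{Open problems}\label{sec4}

Etayo asks whether $K_N$ converges \cite[Problem 5.1]{E}. Theorem \ref{thmain} places the whole sequence in $(e^{-\gamma/2},1]$, but it does not decide this question.

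The average \eqref{mean} does not single out a polynomial. The explicit families of \cite{BEMO,BL} are extremal up to a constant by Remark \ref{wellcond}, but the constant obtained in this way is either unspecified or much smaller than $e^{-\gamma/2}$.

\begin{prob}
Give a closed formula, valid for every $N$, for a polynomial whose roots satisfy \eqref{lower}.
\end{prob}

\section{Auxiliary lemmas}\label{sec5}

The first two lemmas are standard integrals, and we include their proofs for completeness.

\begin{lem}\label{lemlog}
Let $n\geq1$. For $0<t<1$ we have $\sigma_n\{|u_0|^2>t\}=(1-t)^n$, and formula \eqref{tool} holds.
\end{lem}

\begin{proof}
Write $u=\xi/|\xi|$, where $\xi_0,\ldots,\xi_n$ are independent standard complex Gaussians, so that each $|\xi_k|^2$ is exponential with mean $1$. With $s=t/(1-t)$,
\begin{equation*}
\sigma_n\{|u_0|^2>t\}=\mathbb P\Bigl(|\xi_0|^2>s\sum_{k=1}^n|\xi_k|^2\Bigr)
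=\bigl(\mathbb E\,e^{-s|\xi_1|^2}\bigr)^n=(1+s)^{-n}=(1-t)^n .
\end{equation*}
By scaling and unitary invariance, it suffices to prove \eqref{tool} for $v=(1,0,\ldots,0)$. Since $-\log r=\int_r^1dt/t$,
\begin{equation*}
-\int\log|u_0|^2\,d\sigma_n=\int_0^1\frac{1-(1-t)^n}{t}\,dt=\sum_{k=0}^{n-1}\int_0^1(1-t)^k\,dt=H_n .\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lemnorm}
If $g(x,y)=\sum_{k=0}^Nc_kx^ky^{N-k}$, then
\begin{equation*}
\int|g|^2\,d\sigma_1=\frac1{N+1}\sum_{k=0}^N\binom Nk^{-1}|c_k|^2 .
\end{equation*}
\end{lem}

\begin{proof}
The monomials are orthogonal because $\sigma_1$ is invariant under $x\mapsto e^{i\theta}x$. By Lemma \ref{lemlog}, $|x|^2$ is uniform on $[0,1]$, so
\begin{equation*}
\int|x^ky^{N-k}|^2\,d\sigma_1=\int_0^1t^k(1-t)^{N-k}\,dt=\frac1{N+1}\binom Nk^{-1}.\qedhere
\end{equation*}
\end{proof}

The last lemma is needed only in Section \ref{sec3}. It is an explicit form of Wagner's lower bound for the energy \cite{W}. The proof applies Hadamard's inequality to a Vandermonde matrix, a classical device used in Mahler's bound for the discriminant \cite{M}.

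\begin{lem}\label{lemhad}
Every $N$-point set $\omega_N\subset\Sp$ satisfies $\Delta(\omega_N)\leq\bigl(e\sqrt{N/e^N}\bigr)^N$.
\end{lem}

\begin{proof}
After a rotation, $\omega_N$ does not contain the North pole, and so it comes from points $z_1,\ldots,z_N\in\C$. The matrix with entries
\begin{equation*}
\binom{N-1}k^{1/2}\frac{z_i^k}{\rho_i^{N-1}},\qquad 1\leq i\leq N,\quad 0\leq k\leq N-1,
\end{equation*}
has rows of length $1$. By Vandermonde's formula and \eqref{chord}, the squared modulus of its determinant is $B_N\Delta(\omega_N)$, where $B_N=\prod_{k=0}^{N-1}\binom{N-1}k$. Hadamard's inequality gives $\Delta(\omega_N)\leq1/B_N$.

Now $B_1=1$, and Stirling's bound $m!\leq e\sqrt m\,(m/e)^m$ gives
\begin{equation*}
\frac{B_{m+1}}{B_m}=\frac{m^m}{m!}\geq\frac{e^{m-1}}{\sqrt m}.
\end{equation*}
Therefore
\begin{equation*}
\log B_N\geq\frac{(N-1)(N-2)}2-\frac12\int_1^N\log t\,dt
=\frac{N^2}2-\frac{N\log N}2-N+\frac12,
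\end{equation*}
and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} D. Armentano, C. Beltr\'an and M. Shub, \emph{Minimizing the discrete logarithmic energy on the sphere: the role of random polynomials}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2955--2965.

\bibitem{BBEM} B. Beauzamy, E. Bombieri, P. Enflo and H. L. Montgomery, \emph{Products of polynomials in many variables}, J. Number Theory \textbf{36} (1990), 219--245.

\bibitem{BEMO} C. Beltr\'an, U. Etayo, J. Marzo and J. Ortega-Cerd\`a, \emph{A sequence of polynomials with optimal condition number}, J. Amer. Math. Soc. \textbf{34} (2021), 219--244.

\bibitem{BL} C. Beltr\'an and F. Lizarte, \emph{On the minimum value of the condition number of polynomials}, arXiv:2012.05138.

\bibitem{BS} L. B\'etermin and E. Sandier, \emph{Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere}, Constr. Approx. \textbf{47} (2018), 39--74.

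\bibitem{E} U. Etayo, \emph{A sharp Bombieri inequality, logarithmic energy and well conditioned polynomials}, Trans. Amer. Math. Soc., doi:10.1090/tran/8384. Numbering as in arXiv:1912.05521.

\bibitem{EHO} U. Etayo, H. Hedenmalm and J. Ortega-Cerd\`a, \emph{A Bombieri-type inequality and equidistribution of points}, preprint.

\bibitem{H} H. Hedenmalm, \emph{Bloch functions, asymptotic variance, and geometric zero packing}, arXiv:1602.03358.

\bibitem{HX} H. Hedenmalm and S.-Y. Xie, \emph{Uniform Green packing and quantitative transversality on compact Riemann surfaces}, arXiv:2610.14990.

\bibitem{M} K. Mahler, \emph{An inequality for the discriminant of a polynomial}, Michigan Math. J. \textbf{11} (1964), 257--262.

\bibitem{MY} M. Michelen and O. Yakir, \emph{Fluctuations in the logarithmic energy for zeros of random polynomials on the sphere}, arXiv:2304.02898.

\bibitem{SS} M. Shub and S. Smale, \emph{Complexity of Bezout's theorem. III. Condition number and packing}, J. Complexity \textbf{9} (1993), 4--14.

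\bibitem{W} G. Wagner, \emph{On the product of distances to a point set on a sphere}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989), 466--482.

\end{thebibliography}

\end{document}
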